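\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\AJ}{\mathcal{A}\cap J_2}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tras}{\operatorname{Tr}^{as}}
\newcommand{\TrA}{\operatorname{Tr}^{A}}
\newcommand{\TrB}{\operatorname{Tr}^{B}}
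\newcommand{\tree}[4]{\langle #1,#2\,|\,#3,#4\rangle}

\title{The handlebody group and the second Johnson homomorphism:\\
a short proof in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be the handlebody group and $J_2$ the second term of the Johnson
filtration of a surface of genus $g$ with one boundary component. Faes described
$\tau_2(J_2)$ for $g\geq 2$, and $\tau_2(\AJ)$ for $g\geq 4$, as kernels of trace
maps. We give a short proof of both descriptions, valid for all $g\geq 2$. Its main
step determines, by polarizing Morita's formula, the subgroup generated by the images
of the twists along separating meridians. The argument also applies to the Goeritz
group of $S^3$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and notations}
\label{sec1}

Let $V$ be a boundary connected sum of $g\geq 2$ solid tori, and let $\Sigma$ be the
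complement of an open disk in $\partial V$. The mapping class group of $\Sigma$ is
written $\M$. Those of its elements which extend to $V$ form the \emph{handlebody
group} $\A$. Composing the gluing map of a Heegaard splitting with an element of $\A$
does not change the resulting 3-manifold, so one would like to know how $\A$ meets
the Johnson filtration $(J_k)_{k\geq 1}$ of $\M$. This paper is about the degree two
part of that problem.

Put $\pi:=\pi_1(\Sigma)$, $\pi':=\pi_1(V)$, $H:=H_1(\Sigma)$ and $H':=H_1(V)$, with
base point on $\partial\Sigma$ and integer coefficients. Let $\alpha_i$ and $\beta_i$
be the meridian and a longitude of the $i$-th solid torus. Their classes $a_i,b_i$
form a symplectic basis for the intersection form $\omega$, with
$\omega(a_i,b_j)=\delta_{ij}$. The $a_i$ span $A:=\Ker(H\to H')$, and the $b_i$ span
a Lagrangian $B$ which we identify with $H'$. For $h=1,2$, we let
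$\gamma_h\subset\Sigma$ be a curve which cuts off the first $h$ handles of $\Sigma$
and bounds a disk in $V$. The free Lie ring on $H$ is
$\Lie(H)=\bigoplus_k\Lie_k(H)$.

The second Johnson homomorphism $\tau_2$ maps $J_2$ to a group $D_2(H)$ of
derivations of $\Lie(H)$. In \cite{faes}, Faes introduced two homomorphisms
\[
\Tras: D_2(H)\longrightarrow \Lambda^2(H/2H),\qquad
\TrA:\Ker\big(D_2(H)\to D_2(H')\big)\longrightarrow S^2(H'),
\]
and proved that
\begin{equation}\label{eqmain}
\tau_2(J_2)=\Ker(\Tras),\qquad \tau_2(\AJ)=\Ker(\TrA)\cap\Ker(\Tras),
\end{equation}
the second equality under the assumption $g\geq 4$. We prove both equalities for all
$g\geq 2$, without using any result of \cite{faes}. As far as we know, the second one
is new for $g=2,3$.

The group $D_2(H)$ is generated by trees with four labels in $H$ and by halves of
symmetric trees, and our proof consists of two reductions. The first deals at once
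with all the trees having at least two labels in $A$. Modulo the images of twists
along separating meridians, they reduce to a short list of elements whose images
under $\Tras$ are independent (Proposition \ref{propR}). This one computation serves
for both equalities in \eqref{eqmain}. The second reduction deals with the trees
having exactly one label in $A$. We view them as derivations of $\Lie(H')$, where two
bracket identities suffice (Proposition \ref{propN}). We need neither the Casson
invariant, nor prior knowledge of the cokernel of $\tau_2$, nor generators of
$\A\cap J_1$.

Section \ref{sec2} lists the classical facts that we use, carries out the first
reduction and obtains $\tau_2(J_2)$. Section \ref{sec3} compares the argument with
earlier ones. The map $\TrA$ is studied in Section \ref{sec4}, and $\tau_2(\AJ)$ is
obtained in Section \ref{sec5}. Section \ref{sec6} is a complement on the Goeritz
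group.

\section{The image of $J_2$ under $\tau_2$}
\label{sec2}

\subsection{Johnson homomorphisms and trees}

Let $(\Gamma_k\pi)_k$ be the lower central series of $\pi$. The group $J_k$ consists
of the $f\in\M$ acting trivially on $\pi/\Gamma_{k+1}\pi$. For such an $f$, the
derivation $\tau_k(f)$ of $\Lie(H)$ sends the homology class of $x\in\pi$ to the
class of $f(x)x^{-1}$ in $\Gamma_{k+1}\pi/\Gamma_{k+2}\pi=\Lie_{k+1}(H)$. We write
derivations as tensors: $u\otimes w\in H\otimes\Lie_{k+1}(H)$ is the derivation
sending $h\in H$ to $\omega(u,h)w$. The kernel of the bracket
$H\otimes\Lie_{k+1}(H)\to\Lie_{k+2}(H)$ is denoted by $D_k(H)$, and
$x\wedge y\wedge z$ stands for
$x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y]\in D_1(H)$.

Apart from elementary Fox calculus, the proof of \eqref{eqmain} uses the following
five classical facts.

\begin{itemize}
\item[(C1)] The map $\tau_k$ is an $\M$-equivariant homomorphism $J_k\to D_k(H)$.
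For $f,h\in J_1$, we have $[f,h]\in J_2$ and
$\tau_2([f,h])=[\tau_1(f),\tau_1(h)]$ \cite{mor93}.

\item[(C2)] For $a,b,c,d\in H$, call \emph{tree} and \emph{half-tree} the symmetric
tensors
\[
\tree abcd:=(a\wedge b)\otimes(c\wedge d)+(c\wedge d)\otimes(a\wedge b),\qquad
a\odot b:=(a\wedge b)\otimes(a\wedge b).
\]
The \emph{expansion}
$(a\wedge b)\otimes(c\wedge d)\mapsto a\otimes[b,[c,d]]-b\otimes[a,[c,d]]$ maps
$(\Lambda^2H\otimes\Lambda^2H)^{\mathfrak S_2}$ onto $D_2(H)$, and its kernel is
generated by the relations
\begin{equation}\label{ihx}
\tree abcd=\tree acbd-\tree adbc .
\end{equation}
This is due to Morita and Levine; see \cite[Prop.~3.1]{mm}. We keep the same
notation for the images of trees and half-trees in $D_2(H)$.

\item[(C3)] If a simple closed curve $\gamma$ bounds a subsurface with symplectic
basis $(u_i,v_i)$, then the Dehn twist $T_\gamma$ lies in $J_2$ and \cite{mor89}
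\[
\pm\tau_2(T_\gamma)=\Big(\sum_i u_i\wedge v_i\Big)^{\otimes 2}
=\sum_i u_i\odot v_i+\sum_{i<j}\tree{u_i}{v_i}{u_j}{v_j}.
\]
If two curves $c,c'$ cobound a subsurface of genus one, carrying classes $u,v$ with
$\omega(u,v)=1$, then $T_cT_{c'}^{-1}\in J_1$ and
$\tau_1(T_cT_{c'}^{-1})=\pm u\wedge v\wedge[c]$ \cite{joh80}.

\item[(C4)] The twists along separating simple closed curves generate $J_2$
\cite{joh85}.

\item[(C5)] The map $\M\to\Sp(H)$ is onto, and the image of $\A$ is the stabilizer
of $A$ \cite[Lemma~2.2]{bir}.
\end{itemize}

Half-trees are symmetric and quadratic in their two labels: we have $a\odot a=0$,
$a\odot nx=n^2(a\odot x)$ and
\begin{equation}\label{polar}
a\odot(x+y)=a\odot x+a\odot y+\tree axay .
\end{equation}
By (C2), the trees and half-trees labelled by basis vectors generate $D_2(H)$. Let
$W_k$ be the span of those having $k$ labels among the $a_i$, the labels of a
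half-tree being counted twice. Their expansions are homogeneous of degree $k$ in the
letters $a_i$, so $D_2(H)=W_0\oplus\dots\oplus W_4$. We set
\[
\F_1:=W_2\oplus W_3\oplus W_4,\qquad
\F_0:=W_1\oplus\F_1=\Ker\big(D_2(H)\to D_2(H')\big).
\]
Relation \eqref{ihx} moves two labels from the same side of a tree to opposite sides.
Hence $\F_1$ is generated by the elements $\tree{a_i}{x}{a_j}{y}$ and $a_i\odot x$
with $x,y\in H$.

\subsection{The antisymmetric trace}

\begin{lemma}\label{lemtras}
There is an $\Sp(H)$-equivariant homomorphism $\Tras:D_2(H)\to\Lambda^2(H/2H)$ with
\begin{align*}
\Tras\tree abcd&=\omega(a,d)\,b\wedge c+\omega(a,c)\,b\wedge d
 +\omega(b,d)\,a\wedge c+\omega(b,c)\,a\wedge d,\\
\Tras(a\odot b)&=(1+\omega(a,b))\,a\wedge b,
\end{align*}
and it vanishes on $\tau_2(J_2)$.
\end{lemma}

\begin{proof}
View $\Lambda^2H$ as the group of skew tensors in $H\otimes H$. Contracting the two
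middle factors of $H^{\otimes 4}$ with $\omega$ maps
$(\Lambda^2H\otimes\Lambda^2H)^{\mathfrak S_2}$ to $\Lambda^2H$. Modulo 2, this gives
the first formula on trees, and $\omega(a,b)\,a\wedge b$ on $a\odot b$. Add to it the
homomorphism $\xi\otimes\xi\mapsto\xi \bmod 2$, which takes the diagonal of a
symmetric matrix and so kills trees. The sum respects \eqref{ihx}, because each of
the six pairs of labels is contracted in exactly two of the three trees. Equivariance
is clear. Every term in the formula (C3) for $\tau_2(T_\gamma)$ has trace zero, so
the last assertion follows from (C4).
\end{proof}

\begin{theorem}\label{thmJ}
For $g\geq 2$, we have $\tau_2(J_2)=\Ker(\Tras)$, and the image of $\Tras$ is
$\Ker(\omega:\Lambda^2(H/2H)\to\Z/2)$.
\end{theorem}

The proof is given at the end of the next subsection.

\subsection{Twists along separating meridians}

An \emph{$A$-pair} is a pair $(u,v)\in A\times H$ with $\omega(u,v)=1$. Two $A$-pairs
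are \emph{orthogonal} if they span $\omega$-orthogonal subgroups. Let $R\subset\F_1$
be the subgroup generated by the half-trees $u\odot v$, for all $A$-pairs $(u,v)$,
and by the trees $\tree{u}{v}{u'}{v'}$, for all orthogonal $A$-pairs $(u,v)$,
$(u',v')$.

\begin{lemma}\label{lemR}
We have $R\subset\tau_2(\AJ)$.
\end{lemma}

\begin{proof}
The twists along $\gamma_1$ and $\gamma_2$ belong to $\AJ$. Let
$(u_k,v_k)_{k\leq h}$, with $h=1$ or $2$, be one $A$-pair or two orthogonal ones, and
let $U$ be their span. Then $H=U\oplus U^\perp$, and the projection
$x\mapsto\sum_k\big(\omega(x,v_k)u_k+\omega(u_k,x)v_k\big)$ onto $U$ preserves $A$.
So $A\cap U^\perp$ is a Lagrangian summand of $U^\perp$, and the pairs extend to a
symplectic basis $(u_k,v_k)_{k\leq g}$ in which the $u_k$ span $A$. By (C5), some
$f\in\A$ sends $(a_k,b_k)$ to $(u_k,v_k)$ for all $k$. Conjugating $T_{\gamma_h}$ by
$f$, we find that $\tau_2(\AJ)$ contains $u_1\odot v_1$ if $h=1$, and
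$u_1\odot v_1+u_2\odot v_2+\tree{u_1}{v_1}{u_2}{v_2}$ if $h=2$.
\end{proof}

\begin{propo}\label{propR}
We have $\F_1\cap\Ker(\Tras)=R$.
\end{propo}

\begin{proof}
The generators of $R$ have trace zero. For the converse, let $E$ be the subgroup
generated by the half-trees $a_i\odot x$, with $1\leq i\leq g$ and $x\in H$. By
\eqref{polar}, it contains all the trees $\tree{a_i}{x}{a_i}{y}$.

\medskip\noindent\emph{Step 1: half-trees modulo $R$.}
Let $w\in a_i^\perp$. Both $(a_i,b_i)$ and $(a_i,b_i+w)$ are $A$-pairs, so
\eqref{polar} gives
\[
a_i\odot w\equiv-\tree{a_i}{b_i}{a_i}{w}\pmod R .
\]
The left side is even in $w$ and the right side is linear. Thus, modulo $R$, the map
$w\mapsto a_i\odot w$ is additive on $a_i^\perp$ and is killed by 2. Moreover,
\eqref{polar} now gives $a_i\odot(nb_i+w)\equiv(1-n)\,a_i\odot w$. It follows that
$(E+R)/R$ is killed by 2 and is generated by the $a_i\odot a_j$ with $i<j$ and the
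$a_i\odot b_j$ with $i\neq j$.

\medskip\noindent\emph{Step 2: trees modulo $E+R$.}
For $i\neq j$, put $e_{ij}:=\tree{a_i}{b_j}{a_j}{b_i}=e_{ji}$. We claim that, for all
$x,y\in H$,
\begin{equation}\label{key}
\tree{a_i}{x}{a_j}{y}\equiv\omega(a_j,x)\,\omega(a_i,y)\,e_{ij}\pmod{E+R}.
\end{equation}
Suppose first that $\omega(a_i,x)=\omega(a_j,y)=1$ and $\omega(a_i,y)=0$. Then
\[
u':=a_j-\omega(a_j,x)\,a_i,\qquad v':=y-\omega(y,x)\,a_i
\]
form an $A$-pair orthogonal to $(a_i,x)$, so $\tree{a_i}{x}{u'}{v'}\in R$. Since
$u'\wedge v'-a_j\wedge y\in a_i\wedge H$, we get $\tree{a_i}{x}{a_j}{y}\in E+R$. The
vectors $x$ and $y$ just considered vary independently, and they span $H$ and
$a_i^\perp$ respectively. By bilinearity, $\tree{a_i}{x}{a_j}{y}\equiv 0$ whenever
$y\in a_i^\perp$. By symmetry, the same holds whenever $x\in a_j^\perp$. As
$H=\Z b_j\oplus a_j^\perp=\Z b_i\oplus a_i^\perp$, this proves \eqref{key}.

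\medskip\noindent\emph{Step 3: relations among the $e_{ij}$.}
Let $u=a_1+\dots+a_g$ and $v=\sum n_ib_i$, with $\sum n_i=1$. Then $(u,v)$ is an
$A$-pair, so \eqref{key} gives
\[
0\equiv u\odot v=\sum_i a_i\odot v+\sum_{i<j}\tree{a_i}{v}{a_j}{v}
\equiv\sum_{i<j}n_in_j\,e_{ij}\pmod{E+R}.
\]
Taking $v=2b_i-b_j$ yields $2e_{ij}\equiv 0$. If $1,i,j$ are distinct, taking
$v=b_i+b_j-b_1$ yields $e_{ij}\equiv e_{1i}+e_{1j}$.

\medskip
By the three steps, any $T\in\F_1$ is congruent modulo $R$ to a sum of distinct
elements of the first row of the table
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & a_i\odot a_j\ \ (i<j)\quad & a_i\odot b_j\ \ (i\neq j)\quad & e_{1j}\ \ (j>1)\\[2pt]
\hline
\rule{0pt}{11pt}\Tras & a_i\wedge a_j & a_i\wedge b_j & a_1\wedge b_1+a_j\wedge b_j .
\end{array}
\end{equation}
The second row is linearly independent over $\Z/2$. If $\Tras(T)=0$, the sum is
therefore empty, and $T\in R$.
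\end{proof}

\begin{proof}[Proof of Theorem \ref{thmJ}]
Lemma \ref{lemtras} gives $\tau_2(J_2)\subset\Ker(\Tras)$. Let $T\in\Ker(\Tras)$, and
write $T=T'+T''$ with $T'\in\F_1$ and $T''\in W_0\oplus W_1$. A nonzero contraction
of two basis vectors uses exactly one of the $a_i$. Hence $\Tras(T')$ lies in
$A\wedge H$ and $\Tras(T'')$ lies in $B\wedge B$, both taken modulo 2. These
subspaces are complementary, so both traces vanish. Define $\iota\in\Sp(H)$ by
$\iota(a_i)=-b_i$ and $\iota(b_i)=a_i$. It exchanges $W_k$ and $W_{4-k}$, so $T'$ and
$\iota^{-1}(T'')$ belong to $R$ by Proposition \ref{propR}. Thus $T\in R+\iota(R)$,
which is contained in $\tau_2(J_2)$ by Lemma \ref{lemR}, (C1) and (C5).

The formulas of Lemma \ref{lemtras} show that $\omega\circ\Tras=0$. Conversely, the
second row of \eqref{table} and the elements $\Tras(b_i\odot b_j)=b_i\wedge b_j$ span
the kernel of $\omega$.
\end{proof}

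\section{Earlier work on $\AJ$}
\label{sec3}

While studying his Lagrangian filtration, Levine \cite{lev} asked whether
$\tau_k(\A\cap J_k)$ is the whole of $\tau_k(J_k)\cap\Ker(D_k(H)\to D_k(H'))$. For
$k=1$ this holds by a computation of Morita \cite{mor89}. For $k=2$, Faes's
equalities \eqref{eqmain} give a negative answer; see Corollary \ref{corlev}. Before
that, Pitsch \cite{pit} had shown in large genus that $\tau_2(J_2)$ is the sum of the
images of the two handlebody groups of a Heegaard splitting of $S^3$. The equality
$\tau_2(J_2)=R+\iota(R)$ obtained above gives this for all $g\geq 2$.

Theorem \ref{thmJ} is the part of \cite[Theorem~2.4]{faes} which concerns $J_2$; the
companion statement on $[J_1,J_1]$ is neither used nor treated here. Faes deduces it
from the determination of the cokernel of $\tau_2$ by Morita \cite{mor89} and
Yokomizo \cite{yok}. For us the order is reversed: the isomorphism
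$D_2(H)/\tau_2(J_2)\simeq(\Z/2)^{(g-1)(2g+1)}$ is a consequence of the theorem.

The vanishing of $\TrA$ on $\tau_2(\AJ)$ was first derived in \cite{faes} from the
Casson invariant. Faes later proved it in all degrees \cite{faeslag}, by adapting
Morita's determinant argument \cite{mor93} and evaluating the determinant on Omori's
normal generator of $\A\cap J_1$ \cite{omo}. Section \ref{sec4} follows that proof,
except that the determinant is found by noticing that it is a unit. This remark is
standard for automorphisms of free groups (compare \cite{bglm}), and we claim no
novelty for that section.

The longest part of the proof of \eqref{eqmain} is the realization of the elements of
$\Ker(\TrA)\cap\Ker(\Tras)$. The only earlier treatment we know is
\cite[Section~5]{faes}. It sorts the generators into eight families, subdivides these
according to their contractions, lists generators of the kernels, and realizes them
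one by one. Several of its brackets need a spare handle, whence the assumption
$g\geq4$. We keep from it the splitting $\F_0=W_1\oplus\F_1$ and the two kinds of
mapping classes, namely twists along separating meridians and commutators. Evaluating
(C3) on sums of basis vectors is also an old device \cite{mor89,pit,faes}. The
simplification comes from working modulo $E$, where the single formula \eqref{key}
replaces the case analysis and no commutator is needed in $\F_1$.

On $W_1$, the problem becomes one about derivations of $\Lie(H')$. Its answer,
Proposition \ref{propN}, is in substance Satoh's computation of the second Johnson
cokernel for automorphisms of a free group \cite{sat}. We prove it directly. Finally,
Faes and Riba \cite{fr} have obtained an analogue of \eqref{eqmain} in degree three.
They too reduce trees modulo realizable ones, and the substitution of $a_k-a_l$ and
$b_k+b_l$ which we use in Section \ref{sec5} appears in their work.

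\section{The Lagrangian trace}
\label{sec4}

\subsection{Definition of $\TrA$}

Let $p:H\otimes\Lie(H)\to H\otimes\Lie(B)$ be induced by the projection $H\to H'=B$
in the second factor. The expansion formula in (C2) shows that $p(\F_1)=0$, and that
\[
p\,\tree uxyz=u\otimes[x,[y,z]]\qquad(u\in A,\ x,y,z\in B).
\]
Since $\omega$ identifies $A$ with the dual of $B$, we regard
$A\otimes\Lie_{k+1}(B)$ as the group of derivations of degree $k$ of $\Lie(B)$.

\begin{lemma}\label{lemp}
The map $p$ restricts to an isomorphism $W_1\to A\otimes\Lie_3(B)$.
\end{lemma}

\begin{proof}
The group $\Lie_3(B)$ is the quotient of $B\otimes\Lambda^2B$ by the Jacobi
relations. By \eqref{ihx}, the rule $u\otimes[x,[y,z]]\mapsto\tree uxyz$ respects
them, and it defines the inverse.
\end{proof}

Embed $\Lie_3(B)$ in $B^{\otimes3}$ by $[x,[y,z]]=xyz-xzy-yzx+zyx$. Contracting $A$
with the first factor and projecting to $S^2(B)$ defines a map
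\[
\tr:A\otimes\Lie_3(B)\longrightarrow S^2(B),\qquad
\tr\big(u\otimes[x,[y,z]]\big)=\omega(u,z)\,xy-\omega(u,y)\,xz .
\]
Contracting with the last factor gives the same map, because $xyz-xzy-yzx+zyx$ is
unchanged when words are reversed. Faes's trace is
$\TrA:=\tr\circ\, p:\F_0\to S^2(H')$.

\subsection{Vanishing on the handlebody group}

\begin{propo}\label{propvan}
For $f\in\AJ$, we have $\tau_2(f)\in\F_0$ and $\TrA(\tau_2(f))=0$.
\end{propo}

\begin{proof}
Let $x_1,\dots,x_g$ be a basis of $\pi'$ lifting $b_1,\dots,b_g$. The mapping class
$f$ induces an automorphism $f'$ of $\pi'$, with $f'(x_i)=w_ix_i$ and
$w_i\in\Gamma_3\pi'$. Let $\bar w_i\in\Lie_3(B)$ be the class of $w_i$. The
composition of $\tau_2(f):H\to\Lie_3(H)$ with the projection to $\Lie_3(B)$ sends
$b_i$ to $\bar w_i$. It kills $A$, because $f$ preserves $\Ker(\pi\to\pi')$. Thus
$p(\tau_2(f))=\sum_i a_i\otimes\bar w_i$, and in particular $\tau_2(f)\in\F_0$.

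Let $I$ be the augmentation ideal of $\Z[H']$, so that $I/I^2\simeq B$ and
$I^2/I^3\simeq S^2(B)$. Let $m_{ij}\in\Z[H']$ be the image of the Fox derivative
$\partial w_i/\partial x_j$ \cite{fox}. The Magnus expansion of
$w_i-1=\sum_j(\partial w_i/\partial x_j)(x_j-1)$ is $\bar w_i$ plus terms of degree
at least 4. Hence $m_{ij}\in I^2$, and its class in $S^2(B)$ is obtained by
contracting $a_j$ with the last factor of $\bar w_i$. The class of $\sum_i m_{ii}$ is
therefore $\TrA(\tau_2(f))$.

The abelianized Fox Jacobian of $f'$ is $(\delta_{ij}+m_{ij})$, and it is invertible
by the chain rule. Its determinant is thus a unit of the Laurent polynomial ring
$\Z[H']$, that is, a monomial up to sign. This determinant is congruent to 1 modulo
$I^2$, so it equals 1. It is also congruent to $1+\sum_i m_{ii}$ modulo $I^3$, whence
$\TrA(\tau_2(f))=0$.
\end{proof}

\section{Computing $\tau_2(\AJ)$}
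\label{sec5}

We now prove the main result, which for $g\geq 4$ is \cite[Theorem~5.1]{faes}.

\begin{theorem}\label{thmA}
For $g\geq 2$, we have
$\tau_2(\AJ)=\Ker(\TrA)\cap\Ker(\Tras)=\Ker(\TrA)\cap\tau_2(J_2)$.
\end{theorem}

It remains to deal with $W_1$. Let $N\subset D_2(H)$ be the subgroup generated by the
brackets of two elements of $A\wedge B\wedge B\subset D_1(H)$. The next lemma goes
back to Morita \cite{mor89}; we argue as in \cite[Prop.~6.2]{faes}.

\begin{lemma}\label{lemN}
We have $A\wedge B\wedge B\subset\tau_1(\A\cap J_1)$, and hence
$N\subset\tau_2(\AJ)$.
\end{lemma}

\begin{proof}
Let $\beta'$ be a band sum of $\beta_2$ and $\gamma_1$, so that these three curves
bound a pair of pants. Capping it off with a disk of $V$ bounded by $\gamma_1$, and
pushing inwards, gives an annulus in $V$ with boundary $\beta_2\cup\beta'$. Twisting
along this annulus shows that $\psi:=T_{\beta_2}T_{\beta'}^{-1}$ belongs to $\A$.
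Capping it off with the first handle instead, we get from (C3) that $\psi\in J_1$ and
$\tau_1(\psi)=\pm a_1\wedge b_1\wedge b_2$.

By (C1) and (C5), $\tau_1(\A\cap J_1)$ is stable under the symplectic maps preserving
both $A$ and $B$. Permuting the indices gives $a_i\wedge b_i\wedge b_k$ for all
$i\neq k$. For distinct $i,j,k$, the map $b_i\mapsto b_i+b_j$, $a_j\mapsto a_j-a_i$
adds $a_i\wedge b_j\wedge b_k$ to this element. These two families span
$A\wedge B\wedge B$. The second assertion follows from (C1).
\end{proof}

\begin{propo}\label{propN}
We have $W_1\cap\Ker(\TrA)=N$.
\end{propo}

\begin{proof}
The derivations in $A\wedge B\wedge B$ preserve the degree in the letters $a_i$, and
the elements of $D_2(H)$ with this property are exactly those of $W_1$. So
$N\subset W_1$. On such derivations, $p$ is the restriction to $\Lie(B)$, and it maps
$A\wedge B\wedge B$ onto $A\otimes\Lie_2(B)$. Therefore $p(N)$ is spanned by all the
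brackets of two derivations of degree 1 of $\Lie(B)$. Lemma \ref{lemN} and
Proposition \ref{propvan} give $p(N)\subset\Ker(\tr)$, and by Lemma \ref{lemp} it
suffices to prove equality. All congruences below are modulo $p(N)$.

First, for $u\in A$ and $x,y,z\in B$,
\begin{equation}\label{nocontr}
u\otimes[x,[y,z]]\equiv 0\qquad\text{if }\ \omega(u,y)=\omega(u,z)=0 .
\end{equation}
Indeed, since $g\geq 2$, there are $u'\in A$ and $s\in B$ with $\omega(u',x)=0$ and
$\omega(u',s)=1$. The derivation $d:=u'\otimes[y,z]$ sends $[x,s]$ to $[x,[y,z]]$,
while $d':=u\otimes[x,s]$ kills $[y,z]$. Hence $[d,d']=u\otimes[x,[y,z]]$.

By \eqref{nocontr}, the quotient $(A\otimes\Lie_3(B))/p(N)$ is generated by the
elements
\[
t^k_{ij}:=a_k\otimes[b_i,[b_j,b_k]]\quad(k\neq j),\qquad\text{for which }\
\tr(t^k_{ij})=b_ib_j .
\]
If $j,k,l$ are distinct, we apply \eqref{nocontr} to the following tensor, and then
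to its two cross terms:
\[
0\equiv(a_k-a_l)\otimes[b_i,[b_j,b_k+b_l]]\equiv t^k_{ij}-t^l_{ij}.
\]
So the class $t_{ij}$ of $t^k_{ij}$ does not depend on $k$. For $i\neq j$, the
bracket of two inner derivations gives, again by \eqref{nocontr},
\[
0\equiv[\ad b_j,\ad b_i]=\sum_k a_k\otimes[b_k,[b_i,b_j]]\equiv t^j_{ji}-t^i_{ij}.
\]
Thus the $t_{ij}$ with $i\leq j$ generate the quotient. Their traces form a basis of
$S^2(B)$, so $\tr$ is injective on the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The second equality follows from Theorem \ref{thmJ}. Both traces vanish on
$\tau_2(\AJ)$, by Lemma \ref{lemtras} and Proposition \ref{propvan}. Conversely,
suppose that both vanish on $T\in\F_0$, and write $T=T_1+T'$ with $T_1\in W_1$ and
$T'\in\F_1$. Then $\TrA(T_1)=\TrA(T)=0$, so $T_1\in N\subset\tau_2(\AJ)$ by
Proposition \ref{propN} and Lemma \ref{lemN}. In particular $\Tras(T_1)=0$. Hence
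$\Tras(T')=0$, and $T'\in R\subset\tau_2(\AJ)$ by Proposition \ref{propR} and Lemma
\ref{lemR}.
\end{proof}

\begin{rem}
The proof shows that $\tau_2(\AJ)=N\oplus R$. The first summand is realized by
commutators of annulus twists, and the second by twists along separating meridians of
genus one and two.
\end{rem}

We recover Faes's answer to Levine's question, with his example.

\begin{coroll}\label{corlev}
For $g\geq 2$, the inclusion $\tau_2(\AJ)\subset\tau_2(J_2)\cap\F_0$ is strict.
\end{coroll}

\begin{proof}
The tree $T=\tree{a_1}{b_2}{b_2}{b_1}\in\F_0$ satisfies $\Tras(T)=0$ and
$\TrA(T)=b_2b_2\neq 0$.
\end{proof}

\section{Computing $\tau_2(\G\cap J_2)$}
\label{sec6}

Embed $V$ in $S^3$ in the standard way, so that the $\beta_i$, $\gamma_1$ and
$\gamma_2$ bound disks in the complementary handlebody. Let $\B\subset\M$ be the
handlebody group of the latter, and let $\TrB$, defined on
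$W_0\oplus\dots\oplus W_3$, be its Lagrangian trace. The \emph{Goeritz group} is
$\G:=\A\cap\B$. We need one more classical fact.

\begin{itemize}
\item[(C6)] Every element of $\Sp(H)$ preserving both $A$ and $B$ is induced by an
element of $\G$ \cite[Section~3]{suz}.
\end{itemize}

For $g\geq 4$, the following result is \cite[Prop.~6.3]{faes}.

\begin{propo}
For $g\geq 2$, we have
$\tau_2(\G\cap J_2)=\Ker(\Tras)\cap\Ker(\TrA)\cap\Ker(\TrB)$.
\end{propo}

\begin{proof}
Theorem \ref{thmA}, applied to both handlebodies, gives one inclusion. Let $T$ belong
to the three kernels. Then $T=T_1+T_2+T_3$ with $T_k\in W_k$, and
$\TrA(T_1)=0=\TrB(T_3)$.

The curves $\beta_2$ and $\gamma_1$ bound disks in the outer handlebody, hence so
does their band sum $\beta'$. The map $\psi$ of Lemma \ref{lemN} is therefore in
$\G$, and the proof of that lemma, with (C6) in place of (C5), gives
$N\subset\tau_2(\G\cap J_2)$. By Proposition \ref{propN},
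$T_1\in\tau_2(\G\cap J_2)$. Exchanging the roles of the two handlebodies, we get
$T_3\in\tau_2(\G\cap J_2)$ as well. It follows that $\Tras(T_2)=0$.

Define $R'$ like $R$, using only $A$-pairs in $A\times B$. For such pairs, the
projection in the proof of Lemma \ref{lemR} preserves both $A$ and $B$, so the
symplectic basis can be completed with all the $v_k$ in $B$. As
$T_{\gamma_1},T_{\gamma_2}\in\G$, that proof and (C6) give
$R'\subset\tau_2(\G\cap J_2)$.

By \eqref{ihx}, $W_2$ is generated by the $\tree{a_i}{x}{a_j}{y}$ and $a_i\odot x$
with $x,y\in B$. Now read the proof of Proposition \ref{propR}, including the
definition of $E$, with $x,y,w$ restricted to $B$. All the $A$-pairs which occur lie
in $A\times B$, since $v'=y$ in Step 2. So $T_2$ is congruent modulo $R'$ to a sum of
distinct elements from the last two columns of \eqref{table}. Since $\Tras(T_2)=0$,
this sum is empty, and $T_2\in R'$.
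\end{proof}

\end{document}
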